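# How Efficient Can an Estimated Large Portfolio Be?

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the best out-of-sample performance that any rule can guarantee for the global minimum variance portfolio when the number of assets $p$ is at least the sample size $n$. Performance is measured by efficiency, the minimum variance divided by the variance of the estimated portfolio. For Gaussian returns and $p/n\to c\ge1$, we find the exact limit of the minimax efficiency under a sparse precision matrix, under latent factors of arbitrary strength, under both, and under neither. All four limits come from one scalar estimation problem. Once a row of the precision matrix may have many more than $\sqrt n$ nonzero entries, sparsity has no minimax value, and a shrinkage rule that ignores it is optimal. With latent factors and a sufficiently sparse residual precision matrix, the limit is $(1+2\sqrt c)/(1+\sqrt c)^2$.

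## 1 Introduction

An estimated portfolio is judged by the variance it delivers out of sample. We call the ratio of the smallest attainable variance to this variance the *efficiency* of the portfolio. This paper finds the highest efficiency that can be guaranteed with $p$ assets and $n$ observations when $p/n\to c\ge1$. The comparison is over all functions of the data.

Callot, Caner, Önder and Ulaşan (2021) estimate the precision matrix by nodewise regression. They obtain consistent estimates of portfolio variances when the number $\bar s$ of nonzero entries per row satisfies $\bar s\sqrt{\log p/n}\to0$, and of weights and risk under a stronger condition. They compare their method numerically with factor models and shrinkage. Their theory does not say what is possible when the sparsity condition fails, or when latent factors are present.

Factor methods are developed by Fan, Liao and Mincheva (2013), Ding, Li and Zheng (2021), and Caner, Medeiros and Vasconcelos (2023). These papers give sufficient conditions for consistency, with factors that are observed or pervasive.

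Shrinkage methods are optimized within a prescribed family of rules. Ledoit and Wolf (2017) treat rotation-equivariant covariance estimators, and Bodnar, Parolya and Thorsén (2022) combine a ridge portfolio with a target portfolio. Chang, Ding, Shi and Zhang (2026) compare a ridge-type portfolio with the oracle when $p>n$. Such results leave open whether another rule could do better.

We make three contributions. First, we find the exact minimax efficiency for the sparse model, the factor model, their combination, and the model with eigenvalue bounds only. To our knowledge, it was previously known only where it equals one.

Second, we show that the value of sparsity disappears completely at $\bar s\approx\sqrt n$. If $\bar s/\sqrt n\to\infty$, the minimax efficiency has the same limit as with no sparsity. If also $p/n\to\infty$ and there are no factors, the equally weighted portfolio is asymptotically minimax.

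Third, we obtain the cost of latent factors in closed form. With one factor of unknown strength and direction, no rule can guarantee more than $(1+2\sqrt c)/(1+\sqrt c)^2$. This value is attainable even with a growing number of factors and an unknown sparse residual precision matrix.

Section 2 introduces the scalar problem and the portfolio rules. Section 3 states the results, and Section 4 concludes. The proofs are in the Appendix.

## 2 Polynomial Shrinkage and a Scalar Problem

We write $\|\cdot\|$ for the Euclidean or operator norm, $\|\cdot\|_F$ for the Frobenius norm, and $\|\cdot\|_\infty$ for the largest absolute entry. Excess returns have mean $\mu$, covariance matrix $\Sigma$ and precision matrix $\Theta=\Sigma^{-1}$. Put $\|w\|_\Sigma^2=w'\Sigma w$.

For Gaussian returns, orthonormal contrasts remove the mean at the cost of one observation. We therefore work with independent $x_1,\dots,x_n\sim N(0,\Sigma)$, and put $S=n^{-1}\sum_i x_ix_i'$.

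For a nonzero vector $u$, define $\mathrm{Eff}(0)=0$ and

$$
\mathrm{Eff}(w)=\frac{(u'w)^2}{(w'\Sigma w)(u'\Theta u)}
=1-\min_{b\in\mathbb R}\frac{\|bw-\Theta u\|_\Sigma^2}{u'\Theta u}.\tag{2.1}
$$

If $u=1_p/\sqrt p$ and $w'1_p=1$, this is the global minimum variance divided by $w'\Sigma w$. It is unchanged by rescaling $w$. It is also unchanged by the substitution $(x_i,u,w)\mapsto(Gx_i,Gu,G^{-1}w)$ for symmetric invertible $G$.

### 2.1 The Efficiency Formula

For $t>0$ and $-2<y<2$, let

$$
\lambda_t=\frac{t-1}{\sqrt c},\qquad
k_t(y)=\frac{\sqrt{4-y^2}}{2\pi(1-\lambda_ty+\lambda_t^2)}.
$$

For measurable $f$ and an interval $I$, define

$$
R_f(t)=\int_{-2}^2(1-tf(y))^2k_t(y)\,dy,\qquad
\rho(c,I)=\inf_f\sup_{t\in I}R_f(t).\tag{2.2}
$$

The function $k_t$ has total mass $\min(1,\lambda_t^{-2})$. Thus (2.2) is the minimax risk for estimating $1/t$, under squared relative error, from a single draw of $k_t$, where the missing mass reveals $t$ exactly. In the portfolio problem, $t$ is the variance of a hidden direction and $y$ is a standardized sample eigenvalue.

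### 2.2 Construction of the Portfolios

For a polynomial $\varphi$, let $\|\varphi\|^2$ be the sum of its squared coefficients. Let $\partial_\lambda\varphi$ be the polynomial $z\mapsto(\varphi(z)-\varphi(\lambda))/(z-\lambda)$, and put

$$
F_\varphi(t)=(1-t\varphi(\lambda_t))^2+t^2\|\partial_{\lambda_t}\varphi\|^2.\tag{2.3}
$$

The rules below use a small constant $\epsilon>0$ and the class parameters $\kappa,\bar s,K$ of Section 3.1. Their output is rescaled to sum to one. If this is impossible, or a step has no solution, equal weights are used.

**Rule 1 (eigenvalues in a compact interval $I$).**

1. Choose $\varphi$ to nearly minimize $\max_{t\in I}F_\varphi(t)$, and expand $\phi(t):=\varphi(\lambda_t)=\sum_l\phi_lt^l$.
2. Let $U_l$ be the average of $x_{i_1}x_{i_1}'\cdots x_{i_l}x_{i_l}'$ over distinct indices, with $U_0=I_p$.
3. Return $\hat w=\sum_l\phi_lU_lu$.

**Rule 2 (latent factors).**

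1. Compute the sample covariance $S_1$ of the first $n_1=\lfloor\epsilon n\rfloor$ observations, and set $Q=I_p+\epsilon^2S_1/(5c)$.
2. Transform the other observations and $u$ by $Q^{-1/2}$, apply Rule 1, and transform back.

**Rule 3 (latent factors and sparsity).** Let $X_1$ be the $n_1\times p$ matrix of the first $n_1$ observations.

1. Find a matrix $\hat Z$ with $\operatorname{rank}(X_1-\hat Z)\le K$, and a symmetric $\hat\Theta$ with $\bar s$-sparse rows and eigenvalues in $[1,\kappa]$, such that $\hat S=\hat Z'\hat Z/n_1$ satisfies
$$
\|\hat S\|\le5c/\epsilon,\qquad
\|\hat S\hat\Theta-I_p\|_\infty\le C_\kappa\sqrt{\log p/n_1},
$$
and $v'\hat Sv\ge\|v\|^2/(2\kappa)$ for all $2\bar s$-sparse $v$. Here $C_\kappa$ is a large constant.
2. For each set $T$ of at most $\eta_np$ assets, with $\eta_n\to0$ given in (A.5), form $\Omega_T$ by adding $\kappa+2\kappa^2/\epsilon$ to the diagonal entries of $\hat\Theta$ indexed by $T$. Transform $u$ and the next $n-2n_1$ observations by $(\Omega_T/(1+\epsilon))^{1/2}$, apply Rule 2, and transform back.
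3. Return the candidate that maximizes $(u'w)^2/w'S_3w$, where $S_3$ is the sample covariance of the last $n_1$ observations.

For fixed accuracy, Rules 1 and 2 run in polynomial time. Rule 3 uses exhaustive search and serves only to establish attainability.

### 2.3 Comparison with Alternative Approaches

The closest exact minimax results are those of Dicker (2016), for regression with a known isotropic design, and Donoho and Ghorbani (2018). The latter optimize eigenvalue shrinkage in the spiked model under a condition number loss, with an application to portfolios. Here the residual covariance is unknown and every rule is allowed.

Kong and Valiant (2018) use unbiased estimates of polynomials in $\Sigma$, and Rule 1 borrows that idea. They estimate scalar functionals, as do Hong, Li and Pan (2026) and Lu (2026). The sup-norm constraint in Rule 3 comes from Cai, Liu and Luo (2011).

Cai, Liu and Zhou (2016) show that $\bar s\sqrt{\log p/n}$ governs estimation of $\Theta$ in operator norm. That result does not determine the loss of a particular portfolio. Our lower bound combines a chi-square calculation of their kind with entry sampling (Achlioptas and McSherry, 2007) and a rotation argument inside sample eigenspaces.

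## 3 Minimax Efficiency of Large Portfolios

### 3.1 Assumptions

Fix $\kappa>1$ and write $a=1/\kappa$.

**Assumption 1.** *The excess returns are independent $N(\mu,\Sigma)$ vectors.*

**Assumption 2.** *$\Sigma=BB'+\Sigma_0$, where $B$ is any $p\times K$ matrix and the eigenvalues of $\Sigma_0$ lie in $[a,1]$. Each row of $\Theta_0=\Sigma_0^{-1}$ has at most $\bar s\ge1$ nonzero entries.*

**Assumption 3.** *$p/n\to c\in[1,\infty)$ and $K=O(\sqrt n)$.*

The upper bound of one on $\Sigma_0$ is a choice of units. Taking $K=0$ gives the model of Callot et al. (2021) for independent Gaussian returns, and taking $\bar s=p$ removes sparsity. The factors may be pervasive, weak or undetectable.

### 3.2 Global Minimum Variance Portfolio

Let $u=1_p/\sqrt p$ and define

$$
\mathcal E_n(\bar s,K)=\sup_{\hat w}\ \inf_{\mu,\Sigma}\ \mathbb E\,\mathrm{Eff}(\hat w).
$$

The supremum is over all measurable rules, and the infimum is over Assumptions 1–2.

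**Theorem 3.1.** *Under Assumptions 1–3, $\mathcal E_n(\bar s,K)$ converges to the following limits.*

| | $\bar s\sqrt{\log p/n}\to0$ | $\bar s/\sqrt n\to\infty$, including $\bar s=p$ |
|---|---|---|
| $K=0$ | $1$ | $1-\rho(c,[a,1])$ |
| $K\to\infty$ | $\dfrac{1+2\sqrt c}{(1+\sqrt c)^2}$ | $1-\rho(c,[a,\infty))$ |

*The lower left entry holds whenever $K\ge1$.*

**Remarks:**

1. The upper left entry is essentially known. Nodewise regression attains it, by the row-wise $\ell_1$ bounds of van de Geer et al. (2014). The other three entries are the new results.

2. The right column does not depend on $\bar s$, and Rules 1 and 2 approach it without using sparsity. This includes the range $\sqrt n\ll\bar s\ll n/\log p$, where for $K=0$ every row of $\Theta$ can still be estimated consistently in Euclidean norm. The sparsity condition of Callot et al. (2021) is therefore necessary for full efficiency, up to its logarithm.

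3. The lower left entry equals $3/4$ at $c=1$ and about $0.70$ at $c=3/2$. It does not depend on $\kappa$, $\bar s$ or $K$. Markets with $\Sigma_0=I_p$ and one factor whose loadings are nearly proportional to $1_p$ come arbitrarily close to being least favorable.

4. The impossibility half of the theorem carries over to every larger class of return distributions, including classes with serial dependence.

### 3.3 Explicit Values and Equal Weights

Put

$$
\rho_2=\max_{0<\pi<1}\frac{2\pi(1-a)^2}{b_\pi+\sqrt{b_\pi^2-4\lambda_a^2}},
\qquad b_\pi=1+\lambda_a^2+\frac{a^2\pi}{1-\pi}.
$$

**Theorem 3.2.**

*(i) For every $c\ge1$, $\rho(c,[a,1])\ge\rho_2>0$, and $\rho(c,[a,1])=\rho_2$ if $c\ge3(1-a)$.*

*(ii) For every $c\ge1$, $\rho(c,[a,\infty))\le c/(a+\sqrt c)^2$ and $\rho(c,[1,\infty))=c/(1+\sqrt c)^2$.*

*(iii) Under Assumptions 1–2, if $p/n\to\infty$ and $\bar s/\sqrt n\to\infty$, then $\mathcal E_n(\bar s,0)\to4\kappa/(1+\kappa)^2$. The equally weighted portfolio attains this value.*

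For example, take $\kappa=4$ and $c=3$, with no factors and $\bar s\gg\sqrt n$. The best guaranteed efficiency is $0.652$, while equal weights guarantee $0.640$. This is a minimax counterpart of the empirical findings of DeMiguel, Garlappi and Uppal (2009). With factors, equal weights have no positive guarantee, whereas part (ii) shows that Rule 2 has one.

### 3.4 Markowitz Mean-Variance Framework

For $u\propto\mu$, (2.1) is the squared out-of-sample Sharpe ratio divided by its maximum $\mu'\Theta\mu$. No budget normalization is then imposed.

**Theorem 3.3.** *Let $\mu\neq0$ be known, with $\|\mu\|_\infty=O(\|\mu\|/\sqrt p)$. Under Assumptions 1–3, the minimax expected fraction of the maximal squared Sharpe ratio has the limits in Theorem 3.1.*

If $\mu'\Theta\mu\to\infty$, as under the normalization of Callot et al. (2021), the sample mean $\bar r$ can replace $\mu$ in the rules at no asymptotic cost. Indeed, $\bar r$ is independent of the contrasts, and $(\bar r-\mu)'\Theta(\bar r-\mu)=O_p(1)$.

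## 4 Conclusion

For $p/n\to c\ge1$, one scalar problem gives the best guaranteed performance of a large portfolio under sparsity, factor structure, or neither. Sparsity removes the cost of estimating the residual covariance when $\bar s\ll\sqrt{n/\log p}$, and removes none of it when $\bar s\gg\sqrt n$. We have not determined the limit between these orders, for $c<1$, or for dependent returns. A polynomial-time replacement for Rule 3 is also open.

## Appendix

The letter $C$ denotes constants that do not depend on $n$. We use three published facts.

**(F1)** (Davidson and Szarek, 2001.) With probability at least $1-2e^{-\tau^2/2}$, the singular values of an $n\times k$ standard Gaussian matrix are at most $\sqrt n+\sqrt k+\tau$ and, if $k\le n$, at least $\sqrt n-\sqrt k-\tau$.

**(F2)** (Rubio and Mestre, 2011.) Let $p/n\to c$, and let $\Sigma-I_p$ have bounded rank and norm. The spectral distribution of $S$ converges to the Marčenko–Pastur law. For deterministic unit vectors $v$ and $\operatorname{Im}\zeta>0$,

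$$
v'(S-\zeta)^{-1}v+\zeta^{-1}v'(I_p+\underline m\Sigma)^{-1}v\to0
$$

in probability, where $\underline m$ is the solution of $\zeta=-1/\underline m+c/(1+\underline m)$ with $\operatorname{Im}\underline m>0$.

**(F3)** (Bandeira and van Handel, 2016.) Let $W$ be symmetric, with independent centered entries on and above the diagonal. If $|W_{ij}|\le\sigma_*$ and $\max_i\sum_j\mathbb EW_{ij}^2\le\sigma^2$, then $\|W\|\le C(\sigma+\sigma_*\sqrt{\log p})$ with probability tending to one.

### A.1 The scalar problem

Let $\omega\in\{0,\sqrt c\}$ and $\lambda=\lambda_t$. Note that $\lambda>-1$. Let $Y$ be the symmetric tridiagonal operator on $\ell^2(\{0,1,\dots\})$ with $Y_{00}=\lambda-\omega$ and $Y_{01}=\sqrt{1+\omega\lambda}$, whose other diagonal entries are $0$ and other off-diagonal entries are $1$. Let $m_t^\omega$ be its spectral measure at the first basis vector $e_0$.

Define monic polynomials $q_j^\omega$ by

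$$
\sum_jq_j^\omega(y)z^j=\frac{1+\omega z}{1-zy+z^2}.
$$

For $\varphi(z)=\sum_j\varphi_jz^j$, put $f^\omega=\sum_j\varphi_jq_j^\omega$. Every polynomial is of this form.

**Lemma A.1.** *(i) Under $m_t^\omega$, the function $f^\omega$ has mean $\varphi(\lambda)$ and variance $(1+\omega\lambda)\|\partial_\lambda\varphi\|^2$. Hence, writing $m_t=m_t^{\sqrt c}$ and $f=f^{\sqrt c}$,*

$$
F_\varphi(t)=\int(1-tf^0)^2dm_t^0
=\Big(1-t\int f\,dm_t\Big)^2+t\operatorname{Var}_{m_t}f.\tag{A.1}
$$

*(ii) On $(-2,2)$, $m_t^\omega$ has density $(1+\omega\lambda)k_t(y)/(1+\omega y+\omega^2)$. The rest of its mass is an atom at $\lambda+1/\lambda$ if $\lambda>1$, and an atom at $-\omega-1/\omega$ if $\omega>1$. If $\lambda\ne1$, then $m_t\le Cm_1$ on the support of $m_1$.*

*Proof.* For $|z|<1$, let $\psi_z=(1,\sqrt{1+\omega\lambda}\,(z,z^2,\dots))$. Direct multiplication gives

$$
(1+z^2-zY)\psi_z=(1-z\lambda)(1+z\omega)e_0.\tag{A.2}
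$$

Thus $\sum_jz^jq_j^\omega(Y)e_0=\psi_z/(1-z\lambda)$ for small $z$. Comparing powers of $z$, the first coordinate of $f^\omega(Y)e_0$ is $\varphi(\lambda)$. The others are $\sqrt{1+\omega\lambda}$ times the coefficients of $\partial_\lambda\varphi$. This proves (i), since $1+\sqrt c\,\lambda=t$.

Equation (A.2) also gives

$$
\int\frac{dm_t^\omega(y)}{1-zy+z^2}=\frac1{(1-z\lambda)(1+z\omega)}.\tag{A.3}
$$

Stieltjes inversion yields the density, and the poles in $|z|<1$ yield the atoms. The last claim follows from $1-\lambda y+\lambda^2\ge(1-|\lambda|)^2$. ∎

**Lemma A.2.** *Let $I$ be a nondegenerate closed interval with left endpoint $a_0>0$, and let $\delta>0$.*

*(i) The function $(c,a_0)\mapsto\rho(c,[a_0,\infty))$ is upper semicontinuous.*

*(ii) For each compact $I'\subset I$, some polynomial satisfies $\max_{I'}F_\varphi\le\rho(c,I)+\delta$.*

*(iii) There are distinct interior points $t_1,\dots,t_J$ of $I$, none equal to $1+\sqrt c$, and probabilities $\pi_j>0$, such that $\sum_j\pi_jR_f(t_j)\ge\rho(c,I)-\delta$ for all $f$.*

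*Proof.* Clipping $f$ to $[0,1/a_0]$ does not increase $R_f$ on $I$, so we consider only such $f$. We have $k_t(y)\le2/(\pi\sqrt{4-y^2})$. By dominated convergence, $R_f(t)$ is jointly continuous in $c$ and $t\in(0,\infty]$, with $R_f(\infty)=c\int f^2k_1$. This proves (i).

For (ii), take a nearly optimal $f$ and extend it to $y\ge2$ by $f(\lambda_t+1/\lambda_t)=1/t$ for $\lambda_t\ge1$. The atom of $m_t^0$ then contributes no loss. By the bound on $k_t$, we can modify $f$ on $[-2,2)$ to make it continuous, changing $R_f$ arbitrarily little on $I'$. Now approximate it uniformly by a polynomial $f^0$ and use (A.1).

For (iii), the sets $\{f:R_f(t)\le\rho(c,I)-\delta\}$ are convex, closed and bounded in $L^2[-2,2]$, hence weakly compact. By continuity in $t$, their intersection over the permitted points is empty. So some finite intersection is empty. Separate the convex set $\{(R_f(t_j))_j\}+[0,\infty)^J$ from $(-\infty,\rho(c,I)-\delta]^J$ by a hyperplane. Its normal gives $\pi$, and we discard points of weight zero. ∎

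### A.2 Attainability

All bounds in this subsection are uniform over $u\ne0$ and over the stated covariance matrices.

**Lemma A.3.** *Suppose that the eigenvalues of $\Sigma$ lie in a fixed compact $I'\subset(0,\infty)$, and that $o(p)$ of them exceed one. For fixed $\varphi$, Rule 1 satisfies*

$$
\mathbb E\,\mathrm{Eff}(\hat w)\ge1-\max_{I'}F_\varphi-o(1).
$$

*Proof.* Work in a basis where $\Sigma=\operatorname{diag}(t_1,\dots,t_p)$, and substitute $x_ix_i'=\Sigma+D_i$. Then $\hat w=\phi(\Sigma)u+\sum_{k\ge1}w_k$, where coordinate $j_k$ of $w_k$ is the average, over distinct $i_1,\dots,i_k$, of

$$
\sum_{j_0,\dots,j_{k-1}}\phi[t_{j_0},\dots,t_{j_k}]\,
D_{i_k}(j_k,j_{k-1})\cdots D_{i_1}(j_1,j_0)\,u_{j_0}.
$$

Brackets denote divided differences. The formula holds because the $k$th divided difference of $t^l$ is the sum of all monomials of degree $l-k$. The $w_k$ are centered and mutually orthogonal.

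In $\mathbb E\|w_k\|_\Sigma^2$, only pairs of terms using the same observations contribute. Moreover,

$$
\mathbb E\,D_i(j,l)D_i(j',l')=t_jt_l(\delta_{jj'}\delta_{ll'}+\delta_{jl'}\delta_{lj'}).
$$

The two walks $(j_0,\dots,j_k)$ and $(j_0',\dots,j_k')$ must therefore have the same multiset of undirected edges. They have the same last vertex, so the parity of the degrees forces $j_0=j_0'$. If the first walk has no repeated vertex, the walks and the orderings of the observations coincide. For each $j_0$, only $O(p^{k-1})$ walks have a repeated vertex, and only $o(p^k)$ visit an eigenvalue above one after $j_0$.

Let $\tau_1,\tau_2,\dots$ be independent uniform draws from the eigenvalues not exceeding one. We obtain

$$
\mathbb E\|w_k\|_\Sigma^2
=\sum_ju_j^2t_j\,\mathbb E\Big(\varphi[\lambda_{t_j},\lambda_{\tau_1},\dots,\lambda_{\tau_k}]^2\prod_{i\le k}\tau_i^2\Big)+o(\|u\|^2).
$$

The factor $(p/n)^k\to c^k$ has been absorbed by the change of variable from $t$ to $\lambda_t$.

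For any polynomial $\psi$, any $\tau\in(0,1]$ and $\lambda=\lambda_\tau$, we claim that

$$
\tau^2\big(\psi(\lambda)^2+\|\partial_\lambda\psi\|^2\big)\le\|\psi\|^2.\tag{A.4}
$$

To see this, put $\Psi(z)=\psi(\lambda)+z\,\partial_\lambda\psi(z)$. The left side is $\tau^2\|\Psi\|^2$. Since $\psi=\Psi-\lambda\partial_\lambda\psi$, we have $\|\psi\|\ge(1-|\lambda|)\|\Psi\|$. Finally, $1-|\lambda|\ge\tau$ because $c\ge1$.

Apply (A.4) repeatedly, starting from $\psi=\partial_{\lambda_{t_j}}\varphi$. The sum over $k$ of the expectations above is then at most $\|\partial_{\lambda_{t_j}}\varphi\|^2$. Adding the squared bias gives

$$
\mathbb E\|\hat w-\Theta u\|_\Sigma^2\le\sum_j\frac{u_j^2}{t_j}F_\varphi(t_j)+o(\|u\|^2).
$$

The result follows from (2.1). ∎

**Lemma A.4.** *Suppose that $\Sigma\succeq a_0I_p$ and that $o(n)$ eigenvalues exceed one. For each $\delta>0$, Rule 2 can be tuned so that $\mathbb E\,\mathrm{Eff}(\hat w)\ge1-\rho(c,[a_0,\infty))-\delta-o(1)$.*

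*Proof.* Write $\Sigma=BB'+\Sigma_0$, with $0\preceq\Sigma_0\preceq I_p$ and $B$ having $o(n)$ columns. Correspondingly, $X_1=GB'+Z$ with $G$ standard Gaussian. By (F1), with probability tending to one,

$$
S_1\preceq(5c/\epsilon)\Sigma,\qquad
\|Z\|^2/n_1\le5c/\epsilon,\qquad
G'G/n_1\succeq I/4.
$$

The last two bounds give $\|B'w\|\le2(w'S_1w)^{1/2}+C\|w\|$ for all $w$. Hence

$$
I_p\preceq Q\preceq(a_0^{-1}+\epsilon)\Sigma,\qquad \Sigma\preceq C_\epsilon Q.
$$

The eigenvalues of $Q^{-1/2}\Sigma Q^{-1/2}$ thus lie in $[(a_0^{-1}+\epsilon)^{-1},C_\epsilon]$, and $o(n)$ of them exceed one. Apply Lemmas A.3 and A.2(ii) conditionally on $X_1$, with ratio $c/(1-\epsilon)$. Then take $\epsilon$ small and use Lemma A.2(i). ∎

**Lemma A.5.** *Let Assumptions 1–3 hold with $\bar s\sqrt{\log p/n}\to0$. For each $\delta>0$, Rule 3 can be tuned so that $\mathbb E\,\mathrm{Eff}(\hat w)\ge1-\rho(c,[1,\infty))-\delta-o(1)$. If $K=0$, then $\mathbb E\,\mathrm{Eff}(\hat\Theta u)\to1$.*

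*Proof.* Write $X_1=GB'+Z$ as above, and let $S_Z=Z'Z/n_1$. By (F1), Bernstein's inequality and union bounds, $(Z,\Theta_0)$ is feasible in Step 1 with probability tending to one. We work on this event.

Let $\Delta=\hat\Theta-\Theta_0$, and let $\Delta_j$ and $\theta_j$ be the columns of $\Delta$ and $\Theta_0$. Then

$$
\hat S\Delta=(\hat S\hat\Theta-I_p)-(S_Z\Theta_0-I_p)-(\hat S-S_Z)\Theta_0.
$$

Multiplying column $j$ by the $2\bar s$-sparse vector $\Delta_j$ gives

$$
\|\Delta_j\|\le C\big(\sqrt{\bar s\log p/n}+\|(\hat S-S_Z)\theta_j\|\big).
$$

The matrix $\hat S-S_Z$ has bounded norm and rank at most $4K$. If $K=0$, it follows that $\|\Delta\|\le\max_j\|\Delta_j\|_1\to0$, which proves the last claim. In general,

$$
\frac1p\sum_j\|\Delta_j\|_1^2\le C\Big(\frac{\bar s^2\log p}n+\frac{\bar sK}p\Big)=:\eta_n^3\to0.\tag{A.5}
$$

Thus $T=\{j:\|\Delta_j\|_1>\eta_n\}$ has at most $\eta_np$ elements. The submatrix of $\Delta$ outside $T$ has norm at most $\eta_n$, and $\|\Delta\|\le\kappa$. For large $n$ and all $v$,

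$$
|v'\Delta v|\le(\kappa+2\kappa^2/\epsilon)\|v_T\|^2+\epsilon\|v\|^2.
$$

Consequently $\Theta_0\preceq(1+\epsilon)\Omega_T$, and $v'\Omega_Tv\le(1+\epsilon)v'\Theta_0v$ whenever $v_T=0$. For this $T$, the transformed covariance has smallest eigenvalue at least $(1+\epsilon)^{-2}$, and at most $K+\eta_np$ eigenvalues above one. Lemma A.4 applies to it, with ratio $c/(1-2\epsilon)$.

There are $e^{o(n)}$ candidates, all independent of $S_3$. A chi-square tail bound gives $w'S_3w/w'\Sigma w\to1$ uniformly over them, so Step 3 loses $o_p(1)$ in efficiency. Take $\epsilon$ small and use Lemma A.2(i). ∎

### A.3 Impossibility

Let $u$ be a unit vector with $\|u\|_\infty\le C/\sqrt p$. Fix distinct $t_1,\dots,t_J>0$, none equal to $1+\sqrt c$, and probabilities $\pi_j>0$. Put

$$
\rho_\pi=\inf_f\sum_j\pi_jR_f(t_j).
$$

Let $\alpha$ be a unit vector with $\alpha_j^2\propto\pi_jt_j$. Take a $p\times J$ matrix with orthonormal columns that maps $\alpha$ to $u$, and rotate it by a uniform orthogonal matrix fixing $u$. Call the result $V=(v_1,\dots,v_J)$. The *dense prior* is the law of

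$$
\Sigma_V=I_p+\sum_j(t_j-1)v_jv_j'=BB'+(I_p+L)^{-1},
$$

where $BB'=\sum_{t_j>1}(t_j-1)v_jv_j'$ and $L=\sum_{t_j<1}(t_j^{-1}-1)v_jv_j'$.

The next lemma replaces $I_p+L$ by a sparse matrix. The two models may be distinguishable, but an event that is exponentially rare in the dense model remains rare in the sparse one.

**Lemma A.6.** *Let $\bar s/\sqrt n\to\infty$. For $V$ in a set of probability tending to one, there is a random symmetric matrix $\Theta_W$ with $\bar s$-sparse rows such that $\|\Theta_W-I_p-L\|=o(1)$, and*

$$
\mathbb P_{\rm sp}(\mathcal A\mid V)^2\le e^{o(n)}\,\mathbb P(\mathcal A\mid V)\tag{A.6}
$$

*for every sample event $\mathcal A$. Here $\mathbb P$ has covariance $\Sigma_V$, and $\mathbb P_{\rm sp}$ is the mixture with covariance $BB'+\Theta_W^{-1}$. The bounds are uniform in $V$.*

*Proof.* Assume $\bar s\le p$, and put $\tau=(\bar s/\sqrt n)^{1/8}\to\infty$. The rows $V_i$ are sub-Gaussian at scale $p^{-1/2}$. So, with probability tending to one,

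$$
\max_i\|V_i\|\le\frac{\log p}{\sqrt p},\qquad
\sum_i\|V_i\|^2\,1\{\|V_i\|>\tau/\sqrt p\}\le\frac1\tau.
$$

Fix such a $V$. Form $\tilde L$ by setting to zero the rows and columns of $L$ with $\|V_i\|>\tau/\sqrt p$. Then $\|L-\tilde L\|_F=o(1)$ and $\|\tilde L\|_\infty\le C\tau^2/p$.

Let $h=\bar s/(2p)$, and take independent Bernoulli$(h)$ variables $\xi_{ij}$ for $i<j$. Define a symmetric $W$ with zero diagonal by $W_{ij}=\tilde L_{ij}(\xi_{ij}/h-1)$, and put $\Theta_W=I_p+\tilde L+W$. We have

$$
|W_{ij}|\le C\tau^{-6}n^{-1/2},\qquad
\mathbb EW_{ij}^2\le C\tau^{-4}n^{-3/2}.\tag{A.7}
$$

Let $\mathcal W$ be the event that $\|W\|\le\tau^{-1}n^{-1/4}$ and the rows of $\Theta_W$ are $\bar s$-sparse. By (F3) and Chernoff's bound, its probability tends to one. We draw $W$ conditionally on $\mathcal W$.

Put $H=(I_p+L)^{-1/2}$ and $A=H(W+\tilde L-L)H$. After whitening, the residual covariance is $I_p+\Gamma$, where

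$$
\Gamma=-A+A(I_p+A)^{-1}A.
$$

We claim that on $\mathcal W$,

$$
\Gamma=-W+E,\qquad\|E\|_F=o(1),\qquad\|E\|_\infty=o(n^{-1/2}).\tag{A.8}
$$

Since $H-I_p=VDV'$ with $\|D\|\le1$, the three parts of $E$ are bounded as follows.

- The matrix $HWH-W$ has Frobenius norm $O(\|W\|)$ and entries $O(\|W\|\log p/\sqrt p)$.
- The matrix $H(\tilde L-L)H$ has Frobenius norm $o(1)$, entries $O(\log^2p/p)$, and columns of norm $O(\log p/\sqrt p)$.
- The columns of $A$ therefore have norm $o(n^{-1/4})$, so $A(I_p+A)^{-1}A$ has entries $o(n^{-1/2})$. Its Frobenius norm is at most $2\|A^2\|_F\le2\sqrt p\,\|W\|^2+o(1)=o(1)$.

This proves (A.8). Let $W_1,W_2$ be independent draws. The second moment of the likelihood ratio of the $n$ residuals is

$$
\mathbb E\det(I_p-\Gamma_1\Gamma_2)^{-n/2}
\le\mathbb E\exp\Big(\frac n2\operatorname{tr}\Gamma_1\Gamma_2+n\|\Gamma_1\Gamma_2\|_F^2\Big).
$$

By (A.8), $\|\Gamma_1\Gamma_2\|_F=o(1)$ and

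$$
\operatorname{tr}\Gamma_1\Gamma_2=\operatorname{tr}W_1(W_2-E_2)-\operatorname{tr}W_2E_1+o(1).
$$

Apply Cauchy–Schwarz to these two terms. In each factor, remove the conditioning on the leading $W$, at a cost of $1+o(1)$. It remains to bound $\mathbb E\exp(n\operatorname{tr}WM)$ for fixed symmetric $M$ with $\|M\|_\infty=o(n^{-1/2})$ and $\|M\|_F^2=o(\sqrt n)$. The summands $2nW_{ij}M_{ij}$ are independent, centered and bounded by one. By (A.7), the expectation is at most

$$
\exp\Big(4n^2\sum_{i<j}M_{ij}^2\,\mathbb EW_{ij}^2\Big)=e^{o(n)}.
$$

The factors have the same law in both models, so Cauchy–Schwarz gives (A.6). ∎

The *sparse prior* draws $V$ conditionally on the set in Lemma A.6 and uses the covariance $BB'+\Theta_W^{-1}$.

**Lemma A.7.** *Under the dense prior, and under the sparse prior if $\bar s/\sqrt n\to\infty$, every sequence of possibly randomized rules satisfies $\mathrm{Eff}(\hat w)\le1-\rho_\pi+o_p(1)$.*

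*Proof.* We may assume $\|\hat w\|=1$ and condition on any randomization. Under the sparse prior, the covariance is within $o(1)$ of $\Sigma_V$ in operator norm. We may therefore compute efficiency with $\Sigma_V$ under both priors.

*Step 1: spectral limits.* Let $Y_n=(S-(1+c)I_p)/\sqrt c$. In (F2), substitute $\zeta=1+c+\sqrt c(z+1/z)$ and $\underline m=-z/(z+\sqrt c)$. Comparison with (A.3) shows that the spectral measure of $Y_n$ at $v_j$ converges to $m_{t_j}$. By polarization, the cross measures converge to zero. The empirical spectral distribution converges to $m_1$. The same limits hold under the sparse prior, because the two sample covariances can be coupled to within $o_p(1)$ in operator norm.

Cover the support of $m_1$ by finitely many disjoint *inner* intervals, each with length at most $\epsilon$ and positive $m_1$-mass. For each $j$ with $\lambda_{t_j}>1$, add an *outer* interval around $\lambda_{t_j}+1/\lambda_{t_j}$. Choose all intervals disjoint, with no atom at an endpoint.

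Let $\Pi_b$ be the spectral projection of $Y_n$ for interval $b$, and let $d_b$ be its rank. By Lemma A.1(ii), there is a constant $C_0$, independent of $\epsilon$, such that

$$
\mathcal G=\{\|\Pi_bv_j\|^2\le C_0(d_b-1)/p\ \text{ for all }j\text{ and all inner }b\}
$$

has probability tending to one under both priors.

Let $P$ be the projection onto the span of all the vectors $\Pi_bu$. Put $v_j^\perp=(I_p-P)\sum_{b\ \rm inner}\Pi_bv_j$. Only one $v_j$ has nonvanishing mass in each outer interval, and there $\Pi_bu=\alpha_j\Pi_bv_j+o_p(1)$. Hence, in norm,

$$
(I_p-P)v_j=v_j^\perp+o_p(1),\qquad(I_p-P)u=o_p(1).\tag{A.9}
$$

*Step 2: no rule correlates with $v_j^\perp$.* Fix $\delta>0$ and let

$$
\mathcal A=\mathcal G\cap\{\max_j|\hat w'v_j^\perp|>\delta\}.
$$

Given the sample, consider the group of orthogonal matrices $O$ that fix $u$, preserve the range of each inner $\Pi_b$, and act as the identity on the complement of these ranges. The map $V\mapsto OV$ preserves the dense prior and the event $\mathcal G$.

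Up to terms free of $V$, the log-likelihood is $-\frac n2\sum_j(t_j^{-1}-1)v_j'Sv_j$. Since $\|O'SO-S\|\le\sqrt c\,\epsilon$, the map changes it by at most $C_1\epsilon n$, with $C_1$ independent of $\epsilon$.

Now draw $O$ uniformly from the group. The vectors $O\Pi_bv_j^\perp$ are independent across $b$ and uniform on spheres in subspaces of dimension at least $d_b-1$. On $\mathcal G$, the variable $\hat w'Ov_j^\perp$ is thus sub-Gaussian with variance parameter $C_0/p$. Averaging the posterior over $O$ gives

$$
\mathbb P(\mathcal A\mid x_1,\dots,x_n)\le2J\exp\Big(C_1\epsilon n-\frac{p\delta^2}{2C_0}\Big).
$$

Choose $\epsilon$ small enough that this decays exponentially in $n$. By (A.6) and Jensen's inequality, $\mathbb P_{\rm sp}(\mathcal A)\to0$ as well.

*Step 3: reduction to the scalar problem.* By Step 2 and (A.9), with probability tending to one,

$$
\hat w'\Sigma_V\hat w=1+\sum_j(t_j-1)(\hat w'v_j)^2\ge\|P\hat w\|_{\Sigma_V}^2-C\delta.
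$$

Also $u'\hat w=u'P\hat w+o_p(1)$. Therefore

$$
\mathrm{Eff}(\hat w)\le\max_f\mathrm{Eff}(f(Y_n)u)+C\delta+o_p(1),
$$

where $f$ is constant on each interval and zero elsewhere, and $C$ does not depend on $\delta$ or $\epsilon$.

For such $f$, Step 1 and the identity $u=\sum_j\alpha_jv_j$ give

$$
\frac{\|f(Y_n)u-\Sigma_V^{-1}u\|_{\Sigma_V}^2}{u'\Sigma_V^{-1}u}
\to\sum_j\pi_j\Big\{\Big(1-t_j\int f\,dm_{t_j}\Big)^2+t_j\operatorname{Var}_{m_{t_j}}f\Big\}.
$$

Both sides are quadratic in finitely many values of $f$, and the quadratic part of the limit is positive definite. Their minima therefore converge.

Polynomials are dense in $L^2(\sum_jm_{t_j})$. By (A.1), the limiting minimum is at least $\inf_\varphi\sum_j\pi_jF_\varphi(t_j)$. This is at least $\rho_\pi$, since $F_\varphi\ge R_{f^0}$. Use (2.1) and let $\delta\downarrow0$. ∎

### A.4 Proofs of the theorems

**Proof of Theorems 3.1 and 3.3.** Attainability follows from Lemmas A.2(ii) and A.3 for the upper right entry, from Lemma A.4 for the lower right entry, and from Lemma A.5 for the left column. The value of $\rho(c,[1,\infty))$ is given by Theorem 3.2(ii), whose proof below is independent of this one.

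For impossibility in the right column, choose $(t_j,\pi_j)$ by Lemma A.2(iii), with $I=[a,1]$ or $I=[a,\infty)$. Use the sparse prior. It has no factors in the first case and at most $J$ in the second. Since every $t_j>a$, there is a fixed $\gamma>1$ such that $\gamma\Theta_W$ has its eigenvalues in $[1,\kappa]$ for large $n$. Dividing the centered data by $\sqrt\gamma$ therefore puts the prior inside Assumption 2, and does not change efficiency. Lemma A.7 gives the bound.

For the lower left entry, use the dense prior with $(t_1,t_2)=(1,t)$ and $\pi=(\sqrt c,1)/(1+\sqrt c)$. It has one factor and $\Sigma_0=I_p$. As $t\to\infty$, $R_f(t)\to c\int f^2k_1$ uniformly over $0\le f\le1$. Pointwise,

$$
\pi_1(1-f)^2+\pi_2cf^2\ge\frac c{(1+\sqrt c)^2}.\tag{A.10}
$$

Apply Lemma A.7 and let $t\to\infty$. These arguments use only $\|u\|_\infty\le C/\sqrt p$, so they prove both theorems. ∎

**Proof of Theorem 3.2.** (i) Put weight $\pi$ on $t=a$ and weight $1-\pi$ on $t=1$. Pointwise minimization gives

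$$
f(y)=1+\frac{\pi a(1-a)/(1-\pi)}{b_\pi+|\lambda_a|y}.
$$

Its average risk is

$$
\pi(1-a)^2\int\frac{k_1(y)\,dy}{b_\pi+|\lambda_a|y}
=\frac{2\pi(1-a)^2}{b_\pi+\sqrt{b_\pi^2-4\lambda_a^2}}.
$$

This proves the inequality. The maximizing $\pi$ is interior, and the envelope theorem gives $R_f(a)=R_f(1)=\rho_2$ there. For equality it suffices to show that $R_f$ is convex on $[a,1]$.

Write $f=1+\beta/(1+zy+z^2)$, with $\beta>0$ and $0<z\le|\lambda_a|$. Equation (A.2), applied at $-z$ with $\omega=0$, gives

$$
R_f(t)=(t+M-1)^2+\nu M^2,\qquad M(t)=\frac{\beta t}{1-\chi+\chi t},
$$

where $\nu=z^2/(1-z^2)$ and $\chi=z/\sqrt c\le(1-a)/c\le1/3$. Here $M'\ge0$ and $M''\le0$. For $t\le1$,

$$
\tfrac12R_f''\ge(1+\nu)(M'^2+MM'')=(1+\nu)M'^2\Big(1-\frac{2\chi t}{1-\chi}\Big)\ge0.
$$

(ii) Allow $a\le1$, and take the constant $f=1/(a+\sqrt c)$. Then $R_f(t)=(1-tf)^2\min(1,\lambda_t^{-2})$. On $[a,1+\sqrt c]$ we have $|1-tf|\le\sqrt c\,f$. For larger $t$ we have $0\le tf-1\le f(t-1)$. In both cases $R_f(t)\le cf^2$. For $a=1$, (A.10) gives the reverse bound.

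(iii) Kantorovich's inequality shows that equal weights have efficiency at least $4\kappa/(1+\kappa)^2$.

For the converse, fix $c\ge1$ and $\delta>0$. Divide the assets into $N=\lfloor p/(cn)\rfloor$ groups of nearly equal size. Make the groups independent, and give each the rescaled sparse prior used for the upper right entry. By Cauchy–Schwarz,

$$
\mathrm{Eff}(w)\le\sum_g\frac{1'\Theta_g1}{1'\Theta1}\,\mathrm{Eff}_g(w_g).
$$

The weights sum to one and are at most $2\kappa/N$. For group $g$, the data of the other groups are external randomization. By Lemma A.7, the probability that $\mathrm{Eff}_g(\hat w_g)$ exceeds $1-\rho(c,[a,1])+2\delta$ tends to zero, uniformly in $g$.

Hence $\limsup\mathcal E_n(\bar s,0)\le1-\rho_2$ for every $c$. Take $\pi=1/(1+a)$ in the definition of $\rho_2$ and let $c\to\infty$. This gives the bound $1-(1-a)^2/(1+a)^2=4\kappa/(1+\kappa)^2$. ∎
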